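\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\lreg}{\ell^{\mathit{reg}}}
\newcommand{\lall}{\ell^{\mathit{all}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem*{THM}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Optimal Twists for Slanted Vector Fields of Arbitrary Jet Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darondeau proved that vector fields of pole order $5k-2$ generate the tangent bundle to the regular vertical $k$-jets of the universal complete intersection in $\P^n$, provided that $k$ is smaller than the degrees. We remove both the restriction on $k$ and the regularity assumption, for jets based at smooth points of the fibers, and we find the optimal twists.

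For hypersurfaces of degree $d$ in $\P^n$, $n\geq3$, the least pole order is $\max\{k+1,(d-1)(k+1-d)\}$ on regular jets, and the maximum of this number and $k+d-3$ on all jets. For complete intersections of any multi-degree we give explicit twists, valid for every $n$ and optimal for large $n$. The construction extends to logarithmic jets, boundary included.

\medskip
\noindent\textit{Keywords:} Slanted vector fields, pole order, principal parts, stationary jets, logarithmic jets.
\end{abstract}
\subjclass{32Q45, 14J70, 14M10}
\maketitle

\section*{Introduction}
A jet differential vanishing on an ample divisor gives a differential equation satisfied by all entire curves of a projective manifold. To deduce algebraic equations, one needs many such differential equations.

\subsubsection*{Siu's strategy.}
Siu \cite{Siu04,Siu15}, following an idea of Voisin \cite{Voi}, lets the manifold vary in its universal family and differentiates jet differentials along meromorphic vector fields on the space of vertical jets. Each differentiation lowers the vanishing order by the pole order of the field. One therefore wants to know which twists of the tangent bundle are globally generated, and where (see \cite{DMR} for an application).

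Fix $k\geq1$ and $2\leq d_1\leq\dots\leq d_c$. Let $R_d$ be the space of forms of degree $d$ on $\P^n$, and let $S=\prod_j\P(R_{d_j})$, with points $F=(F^1,\dots,F^c)$. In the \textsl{compact case}, $c<n$ and $J\subset J_k\P^n\times S$ is the space of $k$-jets contained in $\{F^1=\dots=F^c=0\}$. In the \textsl{logarithmic case}, $\bar J$ is the space of vertical logarithmic $k$-jets of $\P^n\times S$ along $\{F^1\cdots F^c=0\}$, and its \textsl{boundary} is the part lying over this divisor. Let $\eta$ be the projection to $\P^n\times S$ and put
\[
\mathcal L(\ell,m)=\eta^\star\bigl(\O_{\P^n}(\ell)\otimes\O_S(m_1,\dots,m_c)\bigr).
\]
A jet is \textsl{regular} if its first derivative in $\P^n$ is nonzero, and \textsl{stationary} otherwise. A jet based at $(z,F)$ is \textsl{transversal} if those $F^j$ that vanish at $z$ have independent differentials at $z$. In the compact case this says that the fiber is smooth of codimension $c$ at $z$. In the logarithmic case it is automatic off the boundary.

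For $b\in\{0,1\}$, put $e_j=d_j-b$, $\bar d_j=\min(d_j,k)$, and
\begin{gather*}
\ell_i=\bar d_i-b+\sum_{j=1}^c e_j\min\{k-\bar d_j,\;k+1-\bar d_i\},\\
\lreg=\max\{k+1,\ell_1,\dots,\ell_c\},\qquad
\lall=\max\{\lreg,\;k-1-b+e_1+\dots+e_c\}.
\end{gather*}
Consider the two conditions
\begin{align}
\ell&\geq\lreg, & m_j&\geq k-\bar d_j\quad\text{for all }j;\tag{R}\label{R}\\
\ell&\geq\lall, & m_j&\geq \max\{1,k-\bar d_j\}\quad\text{for all }j.\tag{A}\label{A}
\end{align}

\begin{THM}
Let the order $k\geq1$ and the degrees $2\leq d_1\leq\dots\leq d_c$ be arbitrary.
\begin{itemize}
\item {\normalfont(\textsl{Compact} case)} Take $b=1$. Under \eqref{R}, $T_J\otimes\mathcal L(\ell,m)$ is generated by its global sections at every regular transversal jet, and at every regular jet if $k\leq d_1$. Under \eqref{A}, it is generated at every transversal jet, stationary or not.

\item {\normalfont(\textsl{Logarithmic} case)} Take $b=1$ if $c=1$, and $b=0$ otherwise. Under \eqref{R}, the global sections of $T_{\bar J}\otimes\mathcal L(\ell,m)$ tangent to the boundary span, at every regular transversal jet, all the vectors tangent to the boundary. Off the boundary, this is the whole tangent space. Under \eqref{A}, the same holds at every transversal jet.

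\item {\normalfont(\textsl{Optimality})} Suppose that $c=1$ and $n\geq3$, or that $n>2kc^2$. In the compact case, generation at all regular transversal jets implies \eqref{R}, and generation at all transversal jets implies \eqref{A}. If $c=1$ and $n\geq3$, then \eqref{R} is also necessary for the logarithmic statement on regular jets.
\end{itemize}
\end{THM}

For hypersurfaces of degree $d$ the optimal pole orders are thus
\[
\lreg=\max\{k+1,\;(d-1)(k+1-d)\},\qquad \lall=\max\{\lreg,\;k+d-3\}.
\]
For $c$ equations of the same degree $d<k$, both equal $\max\{k+1,(d-1)(c(k-d)+1)\}$ in the compact case. In particular, no bound linear in $k$ holds for all degrees. For instance, the pole order $5k-2$ fails for $d=10$ and $k=20$.

For $k>d$, some regular jets have to be excluded. Take the jet of a line along which $F$ is singular. There the $k+1$ equations of $J$ have rank $d+1$, while they have rank $k+1$ at nearby points, so $J$ is singular.

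We do not claim optimality for $c\geq2$ and small $n$, nor for several logarithmic components. The extremal examples for $k>d$ are jets at smooth points of singular fibers. Over smooth fibers alone, a smaller pole order can suffice (see the end of \S4).

\subsubsection*{State of the art.}
After Siu's work, explicit frames were built by P\u aun \cite{Pau} for $k=2$ (pole order $7$), by Rousseau \cite{Rou07,Rou09} for $k=3$ (pole order $12$) and for logarithmic jets, by Merker \cite{Mer} in any dimension (pole order quadratic in $k$), and by Brotbek \cite{Bro} for $1$-jets of complete intersections. The closest result is the main theorem of Darondeau \cite{Dar}. It gives the twist $\ell=5k-2$, $m=(1,\dots,1)$ for $k$ smaller than the degrees, at regular jets, off the boundary in the logarithmic case. The Main Theorem contains it, since in that range \eqref{R} reads $\ell\geq k+1$, $m_j\geq0$. For $k=2$ in dimension two, fields of pole order $3$ were recently used by Cui, Hou, Liu and Xie \cite{CHLX} and by Hou, Wang and Xie \cite{HWX}. The main contributions here are the range $k>d_1$, the stationary jets, and the matching lower bounds.

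We borrow Merker's fields of pole order $k+1$ in the parameter directions. As in \cite{CHLX}, we record the parameter part of a field as a polynomial in a second set of variables. The homogeneous description of twisted functions on $J_k\P^n$ is the one used by Etesse \cite{Ete}. Lemma~\ref{lem:P} belongs to the classical theory of principal parts on $\P^n$ (see \cite{Maa}); we include a proof.

\subsubsection*{Organization of the paper.}
In \S1 the tangency conditions are written as one matrix equation. In \S2 we solve it by raising the order of approximate solutions step by step. In \S3 we deduce global generation, first in the compact and then in the logarithmic case. Optimality is proved in \S4.

\section{Jets and Principal Parts}

\subsubsection*{Homogeneous description of vertical jets.}
Let $A=\C[t]/(t^{k+1})$. A $k$-jet in $\P^n$ is a vector $\gamma\in A^{n+1}$ with $\gamma(0)\neq0$, taken modulo the units $\lambda\in A^\times$. The space $J$ is defined by the equations $F^j(\gamma)=0$ in $A$. Its tangent vectors are represented by the variations $\dot\gamma=v$, $\dot F^j=-G_j$ such that
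\begin{equation}\label{eq:tan}
H(\gamma)\,v=G(\gamma)\quad\text{in }A^c,
\end{equation}
where $H=(\partial F^j/\partial X_a)$ is the Jacobian matrix.

To cover the logarithmic case as well, we let $H$ be any $c\times N$ matrix whose $j$-th row $H_j$ consists of forms of degree $e_j=d_j-b$ in $X$ depending linearly on $F^j$. Let $W_{\gamma,F}$ be the space of solutions $(v,G)\in A^N\times\prod_jR_{d_j}$ of \eqref{eq:tan}.

\begin{definition}
A \textsl{slanted pair} of twist $(\ell,m)$ is a holomorphic map $(\gamma,F)\mapsto(v,G)\in W_{\gamma,F}$, defined whenever $\gamma(0)$ and all the $F^j$ are nonzero, with the following homogeneity. For $\lambda\in A^\times$,
\begin{equation}\label{eq:hom}
v(\lambda\gamma)=\lambda(0)^\ell\lambda^b\,v(\gamma),\qquad G(\,\cdot\,;\lambda\gamma)=\lambda(0)^\ell\,G(\,\cdot\,;\gamma).
\end{equation}
In $F^j$, the vector $v$ and the $G_i$ with $i\neq j$ have degree $m_j$, and $G_j$ has degree $m_j+1$.
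\end{definition}

For the Jacobian matrix, a slanted pair defines a global section of $T_J\otimes\mathcal L(\ell,m)$. A twist can always be increased, by multiplying by forms in $\gamma(0)$ and in the $F^j$ that do not vanish at the point under consideration.

\subsubsection*{Principal parts.}
Let $I$ be the ideal sheaf of the diagonal in $\P^n\times\P^n$, with coordinates $(X,Z)$, and put
\[
P^r(\delta,\ell)=H^0\bigl(\O(\delta,\ell)\otimes\O/I^{r+1}\bigr).
\]
An element of this space has, at each point $Z=z$, a \textsl{value} in $\O_z/\m_z^{r+1}$, once the line bundles are trivialized. The substitution $X=\gamma(t)$, $Z=\gamma(0)$ turns it into a function of $\gamma$ with values in $\C[t]/(t^{r+1})$, which is multiplied by $\lambda(0)^\ell\lambda^\delta$ when $\gamma$ is multiplied by $\lambda$. We allow coefficients that are polynomial in $F$. So a slanted pair is obtained from any $v\in P^k(b,\ell)^N$ and polynomials $G_j(X;Z)$ of bidegrees $(d_j,\ell)$, suitably homogeneous in $F$, with
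\begin{equation}\label{eq:cong}
H(X)\,v\equiv G \pmod{I^{k+1}}.
\end{equation}

\begin{lemma}\label{lem:P}
\textup{(a)} If $\ell\geq r+\max(1,-\delta)$, the values of $P^r(\delta,\ell)$ span $\O_z/\m_z^{r+1}$ at every point $z$.

\textup{(b)} If $\delta\geq r$ and $\ell\geq r$, every element of $P^r(\delta,\ell)$ is the class of a polynomial of bidegree $(\delta,\ell)$.
\end{lemma}

\begin{proof}
(a) After multiplying by forms in $X$ and in $Z$, it is enough to treat $\delta<0$ and $\ell=r-\delta$. For a linear form $\mu$, in any affine chart $X_a=Z_a=1$,
\[
\mu(Z)^{r-\delta}\mu(X)^{\delta}\equiv\sum_{q=0}^r\binom{\delta}{q}\mu(Z)^{r-q}\mu(X-Z)^q\pmod{I^{r+1}}.
\]
So the left side is a regular section. Take $z$ as the origin and write $\mu=\mu_0+\mu'(x)$. The value at $z$ is $\sum_q\binom\delta q\mu_0^{r-q}\mu'(x)^q$. No binomial coefficient vanishes, so these values span all polynomials of degree at most $r$.

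(b) To $u\in P^r(\delta,\ell)$ associate $\Phi(u)=(Y\cdot\partial_X)^ru\vert_{X=Z}$, a polynomial in $(Y,Z)$ of bidegree $(r,\delta-r+\ell)$. As $\delta\geq r$, Euler's identity recovers the derivatives of order less than $r$ from those of order $r$, so $\Phi$ is injective. On polynomials, $\Phi$ is a nonzero multiple of $(Z\cdot\partial_X)^{\delta-r}$, after renaming $X$ as $Y$. This is a power of the lowering operator for the action of $\mathfrak{sl}_2$ on polynomials of total degree $\delta+\ell$ in $(X,Z)$. It goes from weight $\delta-\ell$ to weight $2r-\delta-\ell\leq-|\delta-\ell|$, so it is onto. Hence some polynomial has the same image as $u$.
\end{proof}

The polynomial in (b) can be chosen linearly in $u$, which preserves homogeneity in $F$. Note also that $R_r\to\O_z/\m_z^{r+1}$ is bijective.

\section{Construction of Slanted Vector Fields}

When $d_j\geq k$, Lemma~\ref{lem:P}(b) solves the $j$-th row of \eqref{eq:cong} for any $v$. The difficulty comes from the other rows. Let $c_0$ be the number of indices $j$ with $d_j<k$.

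\subsubsection*{Building blocks.}
Let $M$ be a square submatrix of $H$ whose determinant $\Delta$ is not identically zero, and let $E$ be the degree of $\Delta$ in $X$. Let $q\geq0$ and $\ell'=\max(E,q+1)$. For $u\in P^q(q-E,\ell')$, Lemma~\ref{lem:P}(b) gives a polynomial $Q$ of bidegree $(q,\ell')$ with
\[
Q\equiv\Delta(X)\,u\pmod{I^{q+1}}.
\]
We call $Q$ a \textsl{$q$-multiplier} for $M$. It is linear in $F^j$ for each row $j$ of $M$. By Lemma~\ref{lem:P}(a), the values $Q(\,\cdot\,;z)$ span $R_q$ wherever $\Delta(z)\neq0$.

\begin{lemma}\label{lem:raise}
Let $G$ be a vector of bihomogeneous polynomials with $G\equiv Mv\pmod{I^{r+1}}$, where $v$ has entries in $P^r(\delta,\ell)$. If $Q$ is a $q$-multiplier, there is a unique $v'$ with entries in $P^{r+q+1}(\delta+q,\ell+\ell')$ such that
\[
QG\equiv Mv'\pmod{I^{r+q+2}}.
\]
It is polynomial in $F$, and for each row $j$ of $M$ its degree in $F^j$ is one more than that of $v$.
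\end{lemma}

\begin{proof}
We work on $\P^n\times\P^n\times\prod_jR_{d_j}$. Choose local lifts of $v$ and $u$, and write $G=Mv+\varepsilon$ and $Q=\Delta u+\varepsilon'$, with $\varepsilon\equiv0\bmod I^{r+1}$ and $\varepsilon'\in I^{q+1}$. Then
\[
QG=M\bigl(Qv+u\operatorname{adj}(M)\,\varepsilon\bigr)+\varepsilon'\varepsilon,
\]
so $v'$ exists locally. The sheaves $I^s/I^{s+1}$ are locally free on the diagonal, so $\Delta(X)$ is not a zero divisor modulo any power of $I$. Thus the local solutions are unique. They glue, and they have the stated homogeneity.
\end{proof}

\subsubsection*{Fundamental case.}
Let $c=1$, $b=1$, $4\leq d<k$ and $M=(\partial F/\partial X_1)$. A $q$-multiplier with $q\leq d-2$ has degree $d-1$ in $Z$. Take a product of $k+1-d$ such multipliers whose indices $q$ add up to $d$. It has degree $d$ in $X$, and by Lemma~\ref{lem:raise} it is divisible by $M$ modulo $I^{k+1}$. This is a slanted pair of pole order $(d-1)(k+1-d)$. The general construction follows the same pattern, with the rows entering one degree at a time.

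\subsubsection*{Directions of the equations of degree less than $k$.}
Fix a point $(z,F)$ where $H$ has rank $c$. Let $M_p$ be the upper left $p\times p$ submatrix of $H$. Order the columns so that $M_1,\dots,M_c$ are invertible at this point, and put $E_p=e_1+\dots+e_p$.

For $a>p$, Cramer's rule gives a vector $\kappa_{p,a}$ that is supported on the columns $1,\dots,p,a$, has $a$-th entry $\det M_p$, and is killed by $H_1,\dots,H_p$. Its entries have degree $E_p$ in $X$ and are linear in each of $F^1,\dots,F^p$. Near $z$, the vectors $\kappa_{p,a}$, $a>p$, are a basis of the kernel of these $p$ rows. For $p=0$ they are the standard basis.

\begin{proposition}\label{prop:low}
Let $d<k$, and suppose that $d_j=d$ exactly for $p<j\leq p'$, where $p<p'$. Under \eqref{R}, there are solutions of \eqref{eq:cong} of twist $(\ell,m)$ such that $v$ is supported on the first $c_0$ columns, $G_1=\dots=G_p=0$, and the values of $(G_{p+1},\dots,G_{p'})$ at $(z,F)$ span $R_d^{\,p'-p}$.
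\end{proposition}

\begin{proof}
Put $e=d-b$. Start at order $r=e-1$ with
\[
v=u\,\kappa_{p,a},\qquad p<a\leq p',\qquad u\in P^{e-1}(-1-E_p,\;E_p+e).
\]
Then $v$ has degree $-1$ in $X$, and $H_jv=0$ for $j\leq p$. For $p<j\leq p'$, Lemma~\ref{lem:P}(b) represents $H_jv$ by a polynomial $G_j$ of degree $e-1$ in $X$. The matrix $(H_j\kappa_{p,a})_{p<j,a\leq p'}$ is invertible at $z$, because $M_p$ and $M_{p'}$ are. By Lemma~\ref{lem:P}(a), the values of $(G_j)_{p<j\leq p'}$ therefore span $R_{e-1}^{\,p'-p}$.

We now perform one step for each $r=e-1,\dots,k-b-2$, that is, $k-d$ steps. At step $r$, the vector $v$ is defined modulo $I^{r+1}$, and we call \textsl{active} the rows with $e_j-1\leq r$. A row that has just become active has $e_j-1=r$, and we represent $H_jv$ by a polynomial $G_j$. Lemma~\ref{lem:P}(b) applies because the degree in $Z$ stays greater than $r$. We then apply Lemma~\ref{lem:raise} to the upper left square matrix formed with the active rows. We use a $0$-multiplier, except at the last step, where we use a $(b+1)$-multiplier.

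At the last step the active rows are $1,\dots,c_0$. After it, $v$ is defined modulo $I^{k+1}$ and has degree $b$ in $X$, and $G_j$ has degree $d_j$ in $X$ for $j\leq c_0$. The rows $j\leq p$ still have $G_j=0$. The values of $(G_j)_{p<j\leq p'}$ span $(R_{b+1}R_{e-1})^{p'-p}=R_d^{\,p'-p}$.

Row $j\leq c_0$ is active during $k-\max(d_j,d)$ steps. The degree of $v$ in $F^j$ is this number, plus one if $j\leq p$, so it is at most $k-d_j$. If $E_{c_0}\geq b+2$, every multiplier has the same degree in $Z$ as its determinant has in $X$, and the pole order is
\[
E_p+e+\sum_{j\leq c_0}e_j\bigl(k-\max(d_j,d)\bigr)=\ell_{p'}.
\]
Otherwise $b=1$ and $E_{c_0}\leq2$. Then all the degrees less than $k$ equal $d$, and no row becomes active after the first step. If $E_{c_0}=1$, or if $k=d+1$, the pole order obtained above is $k+1$. If $E_{c_0}=2$ and $k\geq d+2$, use instead a $1$-multiplier at each of the last two steps; the pole order is then $\ell_{p'}$ again.

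Finally, increase the twist to $(\ell,m)$ and define $G_j$ for $j>c_0$ by Lemma~\ref{lem:P}(b).
\end{proof}

\subsubsection*{The remaining directions.}
We need four simpler families.
\begin{enumerate}
\item[(F1)] Suppose $c_0<c$. Take $v=u\,\kappa_{c_0,a}$, with $a>c_0$ and $u\in P^k(b-E_{c_0},\ell)$. Put $G_j=0$ for $j\leq c_0$ and get the other $G_j$ from Lemma~\ref{lem:P}(b). Since $\ell_c=k-b+E_{c_0}$, under \eqref{R} the values of $u$ span $\O_z/\m_z^{k+1}$.

\item[(F2)] (Merker \cite{Mer}.) Suppose $d_j>k$. Take $v=0$ and $G_i=0$ for $i\neq j$. For $G_j$ take a product of $k+1$ minors $X_aZ_{a'}-X_{a'}Z_a$ and a form of degree $d_j-k-1$ in $X$. The values span $R_{d_j}\cap\m_z^{k+1}$.

\item[(F3)] Take for $v$ any vector of forms of degree $b$ in $X$, and $G=Hv$. The twist is zero.

\item[(F4)] Take $G=0$ and $v=t^q\,u\,\kappa_{c,a}$, evaluated on $\gamma$, where $1\leq q\leq k$, $a>c$, and $u\in P^{k-1}(b-E_c,\ell)$. This is well defined in $A$ because $q\geq1$. Under \eqref{A}, Lemma~\ref{lem:P}(a) lets us choose $u$ nonvanishing at $z$.
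\end{enumerate}
The first three families solve \eqref{eq:cong} and can be given the twist $(\ell,m)$ under \eqref{R}. The fourth consists of slanted pairs that can be given this twist under \eqref{A}.

\section{Low Pole Order Frames on Vertical Jets}

\subsubsection*{Global generation.}
\begin{proposition}\label{prop:gen}
Suppose that $H$ has rank $c$ at $(z,F)$, and let $\gamma$ be a jet based at $z$. The slanted pairs of twist $(\ell,m)$ span $W_{\gamma,F}$ if \eqref{A} holds, or if \eqref{R} holds and $\gamma$ is regular.
\end{proposition}

\begin{proof}
Let $W_0$ be the space of $(v_0,G)\in\C^N\times\prod_jR_{d_j}$ with $H(z)v_0=G(z)$. The kernel of the map $W_{\gamma,F}\to W_0$ given by $t=0$ is spanned by the pairs $(t^q\kappa_{c,a}(\gamma),0)$, $q\geq1$. Under \eqref{A}, it is therefore spanned by (F4).

Suppose first that $c_0=c$. Proposition~\ref{prop:low}, applied to each degree, gives every $G$, with $v$ supported on the first $c$ columns. The family (F3) gives arbitrary values to the other entries of $v_0$. Together they span $W_0$. Moreover
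\[
\ell_1\geq E_c+e_1(k-d_1)\geq E_c+e_1+(k-d_1)-1=E_c+k-1-b,
\]
so here \eqref{R} implies \eqref{A}. This settles the case $c_0=c$.

Suppose now that $c_0<c$, and assume \eqref{R}. Let $\mathcal E$ be the space of $(v,G)\in(\O_z/\m_z^{k+1})^N\times\prod_jR_{d_j}$ with $Hv=G$ modulo $\m_z^{k+1}$. The values of our solutions of \eqref{eq:cong} span $\mathcal E$. Indeed, given an element of $\mathcal E$, use Proposition~\ref{prop:low}, by increasing degree, to cancel $G_1,\dots,G_{c_0}$. Then $v$ is a combination of the $\kappa_{c_0,a}$, and (F1) cancels it. What remains has $v=0$ and $G_j\in\m_z^{k+1}$, and (F2) cancels it.

The matrix $H$ has a right inverse $H^+$ over $\O_z$. Let $(v,G)\in W_{\gamma,F}$. If $\gamma$ is regular, then $\O_z/\m_z^{k+1}\to A$ is onto, so $v$ has a lift $\tilde v$. The error $H\tilde v-G$ vanishes on $\gamma$, so $\bigl(\tilde v-H^+(H\tilde v-G),G\bigr)\in\mathcal E$ maps to $(v,G)$. This proves the regular case. For arbitrary $\gamma$, the same argument shows that $\mathcal E\to W_0$ is onto, and under \eqref{A} we conclude with (F4).
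\end{proof}

For the Jacobian matrix, this proves the compact case at transversal jets.

\subsubsection*{Singular points of the fibers.}
Suppose $k\leq d_1$. Then $c_0=0$, and (F1) is defined without any rank condition. At a regular jet it gives every $v\in A^{n+1}$. The compact case is thus completed by the following lemma, which supplies the pairs with $v=0$.

\begin{lemma}
Let $d\geq k$. Consider the holomorphic maps $\gamma\mapsto G(\,\cdot\,;\gamma)\in R_d$ that satisfy \eqref{eq:hom} with $\ell=k+1$ and such that $G(\gamma;\gamma)=0$. At every regular jet $\gamma$, their values span the kernel of the evaluation $R_d\to A$.
\end{lemma}

\begin{proof}
On regular jets the evaluation is onto, so its kernels form a vector bundle. The locus where this bundle is spanned is open and invariant under $GL_{n+1}$. By scaling $n-1$ suitable coordinates, any regular jet degenerates to a jet $\gamma_0=(1,\tau,0,\dots,0)$, where $\tau$ generates the maximal ideal of $A$. So it suffices to treat $\gamma_0$, whose ideal is $(X_1^{k+1},X_2,\dots,X_n)$.

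Put $L_a=X_a\gamma_0^{\,\prime}-X_0\gamma_a^{\,\prime}$ for a variable jet $\gamma'=(\gamma'_0,\dots,\gamma'_n)$ and $a\geq1$; here the prime is only a label. Let $D$ be the determinant, in the basis $1,\tau,\dots,\tau^k$ of $A$, of the $k+1$ elements
\[
L_a,\quad L_1,\ \tau L_1,\ \dots,\ \tau^{i-1}L_1,\quad \tau^{i+1}L_{a_{i+1}},\ \dots,\ \tau^kL_{a_k}\qquad(0\leq i\leq k).
\]
It has degree $k+1$ in $X$. Multiplication by $\lambda$ on $A$ has determinant $\lambda(0)^{k+1}$, so $D$ has the required homogeneity. By Cramer's rule, $D\cdot1$ is a combination of these $k+1$ elements, so $D$ vanishes when $X=\gamma'$.

At the jet $(1,\tau,0,\dots,0)$ we have $L_1=X_1-\tau X_0$ and $L_a=X_a$ for $a\geq2$. The matrix is block triangular, and for $a\geq2$,
\[
D=\pm X_aX_0^iX_{a_{i+1}}\cdots X_{a_k}.
\]
Taking $i=0$ and all indices equal to $1$ gives $X_1^{k+1}$. We obtain all monomials of degree $k+1$ in the ideal, which settles $d>k$. For $i\geq1$, the columns $L_a$ and $L_1$ are proportional when $X_0=0$, so $X_0$ divides $D$ identically. The quotients still vanish on the jet, and they settle $d=k$.
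\end{proof}

\subsubsection*{The logarithmic case.}
Near a point of the divisor, the functions $w_j=F^j(z)$ that vanish there are part of a coordinate system on $\P^n\times S$. The logarithmic jet coordinates of \cite{Nog} are equivalent to the Taylor coefficients of $\omega_j=w_j(t)/w_j(0)$. A jet is vertical when the coefficients of $F$ do not depend on $t$. Hence $\bar J$ consists of the triples $(\gamma,F,\omega)$ with
\[
\omega_j\in1+tA,\qquad F^j(\gamma)=F^j(\gamma(0))\,\omega_j,
\]
modulo the scalings of the $F^j$ and the action $\gamma\mapsto\lambda\gamma$, $\omega_j\mapsto(\lambda/\lambda(0))^{d_j}\omega_j$.

Suppose that $\xi\in A^{n+1}$, $\rho\in A^c$ and $G$ satisfy
\begin{equation}\label{eq:log}
dF^j(\gamma)\,\xi+F^j(\gamma)\,\rho_j=G_j(\gamma)\qquad(j=1,\dots,c).
\end{equation}
Then the variation
\[
\dot\gamma=\xi,\qquad\dot F^j=-G_j,\qquad\dot\omega_j=-(\rho_j-\rho_j(0))\,\omega_j
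\]
preserves the equations of $\bar J$, and it gives $\dot w_j=-\rho_j(0)w_j$ for $w_j=F^j(\gamma(0))$. So it is tangent to the boundary. Conversely, for a vector tangent to the boundary, these formulas can be solved for $\rho$, and the linearized equations of $\bar J$ become \eqref{eq:log}.

For $c\geq2$, take for $H$ the matrix with columns $(X_{a'}\,\partial F^j/\partial X_a)_j$, for all $a,a'$, and the $c$ columns of $\operatorname{diag}(F^1,\dots,F^c)$. Here $b=0$. Write $v=((v_{aa'}),\rho)$ and $\xi_a=\sum_{a'}\gamma_{a'}v_{aa'}$. This maps $W_{\gamma,F}$ onto the solutions of \eqref{eq:log}.

For $c=1$, keep the Jacobian matrix, and put $\xi=v$ and $\rho=0$. Nothing is lost: by Euler's identity $(\xi,\rho)$ can be replaced by $(\xi+\rho\gamma/d_1,0)$, and the difference is tangent to the orbit of $A^\times$.

In both cases, slanted pairs give global sections of $T_{\bar J}\otimes\mathcal L(\ell,m)$, and $H$ has rank $c$ at transversal jets. Proposition~\ref{prop:gen} now proves the logarithmic case.

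\section{Optimality of the Twists}

From now on $b=1$.

\subsubsection*{Restriction to a linear subspace.}
Split the coordinates of $\P^n$ into $X_0,\dots,X_s$ and $Y_1,\dots,Y_{n-s}$, and let $\Pi=\{Y=0\}$. For a matrix $B(X)$ with nonzero rows $B_j$ of degrees $e_j$, consider the equations
\[
F^j=\sum_aY_a\,B_{ja}(X).
\]
Every jet $\gamma$ of $\Pi$ gives a point of $J$. It is transversal when $B(\gamma(0))$ has rank $c$.

Restrict a global section of $T_J\otimes\mathcal L(\ell,m)$ to these jets. Let $v$ be the components of $\dot\gamma$ along the $Y_a$ that occur in $F$, and let $G_j=-\dot F^j\vert_\Pi$. These are well defined, they satisfy \eqref{eq:hom}, and
\begin{equation}\label{eq:B}
B(\gamma)\,v(\gamma)=G(\gamma;\gamma).
\end{equation}
As $s\geq1$, Hartogs' theorem shows that $v$ and $G$ are polynomials in the Taylor coefficients of $\gamma$, and $G$ has degree $\ell$ in them. At a jet where generation holds, every solution of \eqref{eq:B} is the value of some section. At a transversal such jet, $G$ can therefore be prescribed arbitrarily.

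We usually work in the chart $X_0=1$, with coordinates $x\in\C^s$, and write $\gamma_\nu=\sum_qz_\nu^{(q)}t^q$.

\subsubsection*{The bound $k+1$.}
Take $s=1$ and $B=\operatorname{diag}(x^{e_j})$. Let $g(z)=G_1(0;z+t)$, a polynomial of degree at most $\ell$. For some section, $g\neq0$. By \eqref{eq:B}, $g(z)$ is divisible by $z+t$ in $A[z]$. The coefficient of $t^k$ in the quotient is $\pm g(z)/z^{k+1}$. Hence $\ell\geq k+1$.

\subsubsection*{Differentiating the coefficients only.}
The main tool is the family of derivations
\[
\D_{\nu,q}=\frac{\partial}{\partial z_\nu^{(q+1)}}-t\,\frac{\partial}{\partial z_\nu^{(q)}}\qquad(0\leq q\leq k),
\]
where the first term is omitted for $q=k$. They kill every $\gamma_\nu$ modulo $t^{k+1}$. For each nonzero complex value of $t$, they are a basis of the constant vector fields in the jet coordinates.

Let $\D$ be a product of $r$ of them, and let $\D G$ be obtained by applying $\D$ to the coefficients of $G(x;\gamma)$ as a polynomial in $x$. It has degree at most $r$ in $t$. From \eqref{eq:B} we get
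\begin{equation}\label{eq:D}
B(\gamma)\,\D v\equiv(\D G)(\gamma;\gamma)\pmod{t^{k+1}}.
\end{equation}
Let $V_j\subset\C^s$ be the common zero set of the entries of $B_j$. By a \textsl{line} we mean a map $h(t)=z+ty$, or its jet. For the radial lines $h_z(t)=(1-t)z$, put
\[
g_i(z)=G_i(0;h_z).
\]
This is a polynomial of degree at most $\ell$. The jet $h_z$ is regular for $z\neq0$. So if $B$ has generic rank $c$, generation at regular transversal jets gives a section with $g_i\neq0$.

\begin{lemma}\label{lem:own}
Let $d_j\leq k$, and let $h$ be a line in $V_j$. For every partial derivative $\partial$ of order at most $k-d_j$ in the jet coordinates, the polynomial $(\partial G_j)(h(t);h)$ in $t$ is zero. In particular, if $V_j$ is a cone, then $g_j$ vanishes to order at least $k+1-d_j$ at each point of $V_j$.
\end{lemma}

\begin{proof}
Let $r\leq k-d_j$. By \eqref{eq:D}, the polynomial $(\D G_j)(h(t);h)$ is divisible by $t^{k+1}$. Its degree is at most $d_j+r\leq k$, so it is zero. For each $t\neq0$, the operators $\D$ span all partial derivatives of order $r$, which proves the first claim. For the second, take $h=h_z$ and $t=1$.
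\end{proof}

\subsubsection*{Hypersurfaces.}
Let $c=1$, $d<k$, $s=2$ and $B=x_1^{d-1}-x_2^{d-1}$. By Lemma~\ref{lem:own}, $g_1$ is divisible by $B^{k+1-d}$. Hence $\ell\geq(d-1)(k+1-d)$. With the bound $k+1$, this gives $\ell\geq\lreg$ for $c=1$ and $n\geq3$.

\subsubsection*{Complete intersections.}
We may assume $k>d_1$, since otherwise $\lreg=k+1$. Take $s=c^2(2k-1)$, which is possible for $n>2kc^2$. Divide the variables into $c^2$ disjoint sets $N_{ja}$ of size $2k-1$, and in the chart $X_0=1$ put
\[
B_{ja}=\sum_{\nu\in N_{ja}}x_\nu^{\bar d_j-1}\qquad(1\leq j,a\leq c).
\]
The matrix $B$ has generic rank $c$, and each $V_j$ is a cone.

\begin{lemma}\label{lem:other}
Let $r<k-d_j$, and let $\D$ be a product of $r$ derivations $\D_{\nu,q}$. At every line $h$ in $V_j$, the entries of $\D v$, reduced modulo $t^{k+1}$, have degree at most $r+1$ in $t$.
\end{lemma}

\begin{proof}
Put $e=e_j$. Differentiate row $j$ of \eqref{eq:D} with respect to $z_\nu^{(0)}$, for $\nu\in N_{ja}$, and evaluate at $h$. On the left, $B_j(h)=0$. On the right, the term where the derivative falls on the coefficients of $\D G_j$ vanishes by Lemma~\ref{lem:own}, as $r+1\leq k-d_j$. What remains is
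\[
e\,(z_\nu+ty_\nu)^{e-1}\,\D v_a\equiv\frac{\partial\,\D G_j}{\partial x_\nu}(h(t);h)\pmod{t^{k+1}}.
\]
The right side has degree at most $e+r$, and $e+r<k$.

Suppose that the polynomials $(z_\nu+ty_\nu)^{e-1}$, $\nu\in N_{ja}$, span all polynomials of degree less than $e$. Then $t^q\,\D v_a$, reduced modulo $t^{k+1}$, has degree at most $e+r$ for $0\leq q<e$. If $\D v_a$ had degree $\delta>r+1$, then $\delta\leq e+r$, and $q=e+r+1-\delta$ would give a contradiction.

The conclusion is a closed condition on $h$, so it remains to see that the spanning condition is dense among lines in $V_j$. This is clear for $e=1$. In general it concerns only the $K=2k-1$ variables of $N_{ja}$. Lines in $\{B_{ja}=0\}$ are defined by $e+1$ equations on $(z,y)\in\C^{2K}$, so every component has dimension at least $2K-e-1$. If spanning fails, the nonzero pairs $(z_\nu,y_\nu)$ define at most $e-1$ distinct points of $\P^1$. Such $(z,y)$ form a set of dimension at most $K+e-1$. This is smaller, because $K>2e$.
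\end{proof}

The entries of $B_j$ form a regular sequence generating a radical ideal, and the powers of such an ideal are unmixed. So a polynomial that vanishes to order $r$ along $V_j$ lies in the $r$-th power of this ideal. Each of its monomials then has degree at least $r(\bar d_j-1)$ in the variables of row $j$. Different rows use different variables, so these lower bounds add up. We use this to prove $\ell\geq\ell_i$ for each $i$.

\smallskip
\emph{Case $d_i\leq k$.} Let $j\neq i$, $z\in V_j$, and $r<\min\{k-d_j,\,k+1-d_i\}$. By Lemma~\ref{lem:other}, both sides of row $i$ of \eqref{eq:D} at $h_z$ are represented by polynomials of degree at most $d_i+r\leq k$. So these polynomials are equal. The left one is divisible by $1-t$, because $B_i(0)=0$. Setting $t=1$ shows that all partial derivatives of order $r$ of $G_i(0;\cdot)$ vanish at $h_z$.

Thus, for $j\neq i$ with $d_j<k$, the polynomial $g_i$ vanishes along $V_j$ to order at least $\min\{k-d_j,k+1-d_i\}$. By Lemma~\ref{lem:own} it vanishes along $V_i$ to order at least $k+1-d_i$. Adding up gives $\ell\geq\deg g_i\geq\ell_i$.

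\smallskip
\emph{Case $d_i>k$.} Reduce
\[
G_i(h_z;h_z)=(1-t)^{k-1}B_i(z)\,v(h_z)
\]
modulo $t^{k+1}$ to a polynomial of degree at most $k$, and let $g(z)$ be its value at $t=1$. The polynomial $g$ is nonzero for some section, since we can prescribe $G_i=X_0^{d_i}$ at one point. It vanishes on $V_i$. It also vanishes on $V_j$ when $d_j<k$, because there $v(h_z)$ has degree at most $1$ by Lemma~\ref{lem:other}. Hence $\deg g\geq k-1+E_{c_0}=\ell_i$.

It remains to check that $\deg g\leq\ell$, which can be done on each projective line $\Lambda$ through $x=0$. Write the jets of $\Lambda$ as $\gamma=(\gamma_0,\gamma_1)\in A^2$. The homogeneous row $B_i$ is divisible by $X_0^{d_i-k}$. So by \eqref{eq:B}, $w=G_i(\gamma;\gamma)/\gamma_0^{d_i-k}$ is polynomial in $\gamma$, of degree $\ell+k$.

At a regular jet there is a unique binary form $\widetilde G$ of degree $k$ with $\widetilde G(\gamma)=w$. Where $\gamma_0(0)\neq0$, this form is the Taylor polynomial of order $k$ of $G_i\vert_\Lambda$ at the base point, in the chart $X_0=1$. This description extends holomorphically to stationary jets. The jets that are neither regular nor in this chart have codimension two in $A^2$. So the coefficients of $\widetilde G$ are polynomials of degree $\ell$ in $\gamma$. On $\Lambda$, the function $g(z)$ is the value $\widetilde G(1,0)$ at the jet $h_z$. Therefore $\deg g\leq\ell$.

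\smallskip
We have proved $\ell\geq\lreg$.

\subsubsection*{The twist on the space of parameters.}
Fix the jet $\gamma$ of a line and general equations $F^i$, $i\neq j$, vanishing on it. The equations $F^j$ vanishing on $\gamma$ form a projective space of positive dimension. On it, the component of a section along $T_\gamma J_k\P^n$ is a vector of sections of $\O(m_j)$. Generation requires this component to be nonzero for some section, so $m_j\geq0$.

Suppose $d_j<k$. Take $s=2$ and $B$ diagonal, with $B_{jj}=x_1^{e_j}-\alpha x_2^{e_j}$ and $B_{ii}=X_0^{e_i}$ for $i\neq j$. As $G_j$ has degree $m_j+1$ in $F^j$, the function $g_j(z,\alpha)$ is a polynomial of degree at most $m_j+1$ in $\alpha$. By Lemma~\ref{lem:own} it is divisible by $(z_1^{e_j}-\alpha z_2^{e_j})^{k+1-d_j}$ for each $\alpha\neq0$, hence also as a polynomial in $(z,\alpha)$. So $m_j\geq k-d_j$. This completes the proof that \eqref{R} is necessary in the compact case.

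In the logarithmic case with $c=1$, restrict a section tangent to the boundary to the jets with $\gamma$ in $\Pi$ and $\omega=1$. This gives \eqref{eq:B} again, and \eqref{eq:hom} for constant $\lambda$. The arguments above used nothing more, so \eqref{R} is necessary there too.

\subsubsection*{Stationary jets.}
Assume generation at all transversal jets of $J$. At the constant jet at $z$, the coefficient of $t$ in $\dot\gamma$ is a vector $\xi\in T_z\P^n$ with $dF^j(z)\,\xi=0$. If $m_j=0$, then $\xi$ does not depend on $F^j$, so it is zero. This contradicts generation, since $c<n$. Hence $m_j\geq1$.

It remains to prove $\ell\geq k-2+E$, where $E=E_c$. We may assume $E\geq2$. Take $s=1$ and the $c\times(c+1)$ matrix whose nonzero entries are $B_{jj}=X_0^{e_j}$ and $B_{j,j+1}=X_1^{e_j}$. It has rank $c$ everywhere on $\Pi$, and its kernel is generated by the nowhere vanishing vector $\kappa$ of its signed maximal minors, of degree $E$.

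Give weight $q$ to the $q$-th Taylor coefficients of $\gamma$ and of $\lambda$, and weight $-1$ to $t$. Equations \eqref{eq:hom} and \eqref{eq:B} hold for each weight separately. The part of weight $-1$ has $G=0$, so its vector part is $t\,u(\gamma)\,\kappa(\gamma)$. Here $u$ has values in $\C[t]/(t^k)$, is polynomial in $\gamma\in A^2$ by Hartogs' theorem, and satisfies
\[
u(\lambda\gamma)=\lambda(0)^\ell\lambda^{1-E}u(\gamma).
\]
At a constant jet $\gamma=Z\in\C^2\setminus\{0\}$, the part of weight $-1$ of $v$ is its term linear in $t$. By generation, some section therefore has $u(Z)=1$. Then
\[
u\bigl((\varepsilon+t)Z\bigr)=\varepsilon^\ell(\varepsilon+t)^{1-E}
\]
is polynomial in $\varepsilon$ modulo $t^k$. Its coefficient of $t^{k-1}$ is $\binom{1-E}{k-1}\varepsilon^{\ell+2-E-k}$, and the binomial coefficient is nonzero. So $\ell\geq k-2+E$. This proves that \eqref{A} is necessary, and completes the proof of the Main Theorem.\qed

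\subsubsection*{A remark on smooth fibers.}
Let $c=1$, $d\geq3$ and $\delta=n(d-2)-1$. If $F$ is smooth, Macaulay's theorem says that its Jacobian ideal contains all forms of degree $(n+1)(d-2)+1=d+\delta$. So for $G\in R_d$ and a linear form $\mu$, we can write $\mu^\delta G=Hw$, with $w$ rational in $F$ and regular at the given $F$. Clear the denominators in $F$ and take
\[
v=w(X)\,\mu(Z)^{\delta+k}\mu(X)^{-\delta},
\]
as in Lemma~\ref{lem:P}. For $\mu(z)\neq0$ this gives every parameter direction, with pole order $k+\delta$. The directions with $G=0$ are given by $t^qu\,\kappa_{1,a}$, with $0\leq q\leq k$ and $u\in P^k(2-d,k+\delta)$.

Thus the pole order $k+n(d-2)-1$ suffices at all jets of smooth hypersurfaces, for $m$ large. For fixed $n$ and $d$ and large $k$, this is less than $\lreg$. We have not determined the optimal pole order over smooth fibers alone.

\end{document}
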